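# Gorenstein endomorphism rings in arbitrary rank, and a sharp bound for their type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korell proved that the endomorphism ring of a fractional ideal on an admissible curve singularity is Gorenstein if and only if the ideal is stable and self-dual. We show that this is the rank one case of equality in an inequality valid in every rank. If $M$ is a Cohen–Macaulay module of rank $n$ on a curve singularity and $\operatorname{End}(M)$ has local centre, then the type of $\operatorname{End}(M)$ is at least $n$, with equality exactly when $M$ is stable and self-dual. We determine all pairs (rank of $M$, type of $\operatorname{End}(M)$) for indecomposable modules: they are $(1,1)$ and the pairs $(n,t)$ with $t>n$. We also characterize Gorenstein endomorphism rings of arbitrary finitely generated modules in every dimension.

## 1. Introduction

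### Known results

An *admissible* ring is a one-dimensional equidimensional semilocal Cohen–Macaulay ring that is analytically reduced, residually rational, and has large residue fields. For a regular fractional ideal $I$ of such a ring, Korell [K, Theorem 5.1] proved that $I:I$ is Gorenstein if and only if $I$ is stable and self-dual. The closest other results known to me are the following.

* **Rank one.** That $I$ is invertible over $I:I$ when this ring is Gorenstein goes back to Bass [B]. Goto, Matsuoka and Phuong [GMP] treated the maximal ideal without assuming analytic reducedness. For orders in étale algebras, Marseglia [Ma, Main Theorem 3] showed that where $I:I$ has type two, $I$ is locally isomorphic to $I:I$ or to its canonical module.
* **Higher rank.** Lindo [Li] and Lyle [Ly] described the centre of $\operatorname{End}_R(M)$, and Lyle its canonical module in dimension one. Vasconcelos [V], Lindo [Li], and Ghosh and Takahashi [GT] gave freeness criteria in terms of $\operatorname{End}_R(M)$ *as an $R$-module*. Our hypotheses concern it as a ring.
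* **Higher dimension.** Endomorphism rings of reflexive modules over normal domains are symmetric algebras, so over a Gorenstein normal domain they are Gorenstein whenever they are Cohen–Macaulay; see [IW]. Stangle [St] decided when $\operatorname{End}_R(R\oplus\omega_R)$ is Gorenstein, for $R$ Henselian, Cohen–Macaulay and generically Gorenstein.

### Notation

Throughout, $R$ is a commutative Noetherian ring and $M\ne0$ is a finitely generated $R$-module. Put
$$\Lambda=\operatorname{End}_R(M),\qquad Z=\text{the centre of }\Lambda .$$
Then $Z$ is a finite $R$-algebra, $M$ is a faithful $Z$-module, and
$$\Lambda=\operatorname{End}_Z(M),\qquad Z=\operatorname{End}_\Lambda(M).$$
These identities are preserved by localization at primes of $Z$. Modules over $\Lambda$ are left modules unless stated otherwise. We write CM and MCM for Cohen–Macaulay and maximal Cohen–Macaulay, and $\ell$ for length. A module *has rank $n$* if it is free of rank $n$ at every minimal prime.

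We call $M$ **stable** if it is projective over $Z$. For a regular fractional ideal of a semilocal ring this says $I=x(I:I)$ for some $x$, which is the notion in [K].

We call $\Lambda$ **Gorenstein** if, for every prime $\mathfrak p$ of $Z$, the $Z_{\mathfrak p}$-module $\Lambda_{\mathfrak p}$ is CM and $\operatorname{id}_{\Lambda_{\mathfrak p}}\Lambda_{\mathfrak p}\le\dim Z_{\mathfrak p}$; compare [GN]. This is the usual notion for commutative rings and, by Lemma 7, for orders.

Suppose $Z$ is complete local of dimension $d$. Write $Z$ as a quotient of a complete Gorenstein local ring $S$ of dimension $d$, and put
$$X^\vee=\operatorname{Hom}_S(X,S),\qquad \omega_Z=Z^\vee,\qquad \omega_\Lambda=\Lambda^\vee .$$
The functor $(-)^\vee$ is an exact duality on MCM modules. By local duality it is independent of $S$, and it equals $\operatorname{Hom}_R(-,\omega_R)$ when $R$ is complete local CM of dimension $d$. If $\Lambda$ is CM with Jacobson radical $J$, its **type** is
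$$r(\Lambda)=\ell_\Lambda(\omega_\Lambda/J\omega_\Lambda).$$
For local $\Lambda$ this is the minimal number of generators of $\omega_\Lambda$. For commutative $\Lambda$ it is the usual Cohen–Macaulay type.

If $R$ is complete local, then $Z$ is a finite product of complete local rings, and the factors can be treated separately. There is only one factor when $M$ is indecomposable.

### Results

The first theorem removes both admissibility and the restriction to ideals from Korell's theorem. The module need not have a rank.

**Theorem A.** *Suppose $\dim M\le1$. The following are equivalent.*

*(a) $\Lambda$ is Gorenstein.*

*(b) $M$ is stable and $Z$ is Gorenstein.*

*If $\Lambda$ is local, they are also equivalent to:*

*(c) $\operatorname{id}_\Lambda\Lambda<\infty$.*

*If $R$ is a semilocal CM ring with canonical module $K$, all its maximal ideals have height one, and $M$ is MCM, then (a) and (b) are also equivalent to each of:*

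*(d) $M$ is stable and self-dual, that is, $M\cong\operatorname{Hom}_R(M,K)$.*

*(e) $M$ and $\operatorname{Hom}_R(M,K)$ are stable.*

The main results are the next two theorems.

**Theorem B.** *Suppose $Z$ is complete local of dimension at most one and $M$ is CM.*

1. *For every minimal prime $\mathfrak p$ of $Z$,*
$$\ell_{Z_{\mathfrak p}}(\Lambda_{\mathfrak p})\le r(\Lambda)\,\ell_{Z_{\mathfrak p}}(M_{\mathfrak p}).$$
*Equality holds for all $\mathfrak p$ if and only if $\Lambda$ is Gorenstein, if and only if $M$ is stable and $M\cong M^\vee$. In particular, if $M$ has a rank, then*
$$r(\Lambda)\ge\operatorname{rank}M,$$
*with equality exactly when $M$ is stable and self-dual.*

2. *If $M=\bigoplus_j M_j$, where each $M_j$ is indecomposable and has a rank, then*
$$r(\Lambda)\ge\operatorname{rank}M+\#\{j: M_j\not\cong\omega_Z\}.$$

**Theorem C.** *Let $n,t\ge1$. There is a one-dimensional complete CM local ring $R$ with an indecomposable MCM module $M$ of rank $n$ and $r(\operatorname{End}_RM)=t$ if and only if*
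$$t>n\qquad\text{or}\qquad t=n=1 .$$
*Every such pair occurs on a reduced complex plane curve singularity, and for $n\ge2$ it occurs with $M$ self-dual. The extremal pair $(n,n+1)$, $n\ge2$, occurs on every irreducible complex plane curve singularity of multiplicity $n+1$.*

Finally we remove the restriction on dimension. Write $M^*=\operatorname{Hom}_Z(M,Z)$, and let $\operatorname{add}X$ be the class of direct summands of finite direct sums of copies of $X$.

**Theorem D.** *Suppose $Z$ is complete local of any dimension $d$.*

1. *$\Lambda$ is Gorenstein if and only if the following three conditions hold:*
   * *(i) $\Lambda$ is CM;*
   * *(ii) $M_{\mathfrak p}$ is stable for all primes $\mathfrak p$ of $Z$ of height at most one;*
   * *(iii) $\operatorname{add}M^\vee=\operatorname{add}M^*$.*
2. *If $M$ is MCM, then $M$ is stable and self-dual if and only if $\Lambda$ is Gorenstein and $\operatorname{Ext}^i_Z(M,M)=0$ for $0<i<d$.*
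3. *The conclusions of Theorem B hold if $M$ is MCM and $\operatorname{Ext}^i_Z(M,M)=0$ for $0<i<d$.*

To my knowledge Theorems B and C are new, as are Theorems A and D in this generality. Lemmas 1 and 4 adapt a classical idea of Faddeev and Roiter, that a faithful lattice generates the dual of its ring of multipliers; see [CR, §37]. For classical orders, that idea already leads quickly to (a)$\Rightarrow$(b). The main new steps are its quantitative use and the construction in Section 4.

## 2. Proof of Theorem A

We work under the following condition.

> **(E)** $Z$ is local of dimension $d$, $M$ is MCM over $Z$, and $\operatorname{Ext}^i_Z(M,M)=0$ for $0<i<d$.

The Ext condition is empty when $d\le1$. We count the zero module as MCM.

**Lemma 1.** *Assume (E), and let $x_1,\dots,x_b$ generate $M$ over $Z$. In the exact sequence of $\Lambda$-modules*
$$0\to\Lambda\to M^b\to C\to0,\qquad \lambda\mapsto(\lambda x_1,\dots,\lambda x_b),\tag{1}$$
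*all terms are MCM over $Z$.*

*Proof.* This is clear for $d=0$, so let $d\ge1$. Extend $Z^b\to M$ to a free resolution and apply $\operatorname{Hom}_Z(-,M)$. We obtain a complex
$$0\to\Lambda\to M^{b_0}\to M^{b_1}\to\cdots,\qquad b_0=b.$$
Put $C_0=\Lambda$ and $C_i=\operatorname{im}(M^{b_{i-1}}\to M^{b_i})$, so that $C_1\cong C$. By (E), the sequences $0\to C_i\to M^{b_i}\to C_{i+1}\to0$ are exact for $0\le i<d$. Since $C_d\subseteq M^{b_d}$, we have $\operatorname{depth}C_d\ge1$. The depth lemma gives $\operatorname{depth}C_i\ge\min(d,d-i+1)$. Hence $C_0$ and $C_1$ are MCM. ∎

**Lemma 2.** *Suppose $Z$ is local of dimension $d$ and $\operatorname{id}_\Lambda\Lambda\le d$. Then $\operatorname{Ext}^1_\Lambda(N,\Lambda)=0$ for every finitely generated $\Lambda$-module $N$ that is MCM over $Z$.*

*Proof.* Let $z_1,\dots,z_d$ be a system of parameters of $Z$, and put $N_j=N/(z_1,\dots,z_j)N$. We show by descending induction that $\operatorname{Ext}^{j+1}_\Lambda(N_j,\Lambda)=0$. For $j=d$ this is the hypothesis. For $j<d$, the exact sequence
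$$0\to N_j\xrightarrow{z_{j+1}}N_j\to N_{j+1}\to0$$
shows that $z_{j+1}$ acts surjectively on $\operatorname{Ext}^{j+1}_\Lambda(N_j,\Lambda)$. This module therefore vanishes by Nakayama's lemma. ∎

**Proposition 3.** *If (E) holds and $\operatorname{id}_\Lambda\Lambda\le d$, then $M$ is free over $Z$ and $Z$ is Gorenstein.*

*Proof.* By Lemmas 1 and 2, the sequence (1) splits. Applying $\operatorname{Hom}_\Lambda(-,M)$ shows that $M$ is a direct summand of $\operatorname{End}_\Lambda(M)^b=Z^b$. Thus $M\cong Z^n$ and $\Lambda\cong\operatorname{Mat}_n(Z)$ for some $n\geq1$. By Morita equivalence, $\operatorname{id}_ZZ=\operatorname{id}_\Lambda\Lambda<\infty$. ∎

*Proof of Theorem A.*

**(a)$\Leftrightarrow$(b).** Assume (a), and localize at a maximal ideal of $Z$. We have
$$\operatorname{Ass}_Z\Lambda=\operatorname{Supp}_ZM\cap\operatorname{Ass}_ZM=\operatorname{Ass}_ZM.$$
Since $\Lambda$ is CM and $\dim Z\le1$, the module $M$ is MCM. So (E) holds, and Proposition 3 gives (b). Conversely, under (b) each $\Lambda_{\mathfrak p}$ is a matrix ring over a Gorenstein local ring, which gives (a).

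**Condition (c).** Suppose $\Lambda$ is local, with radical $J$. Then $Z$ is local, say with maximal ideal $\mathfrak m$, so (a) implies (c). For the converse we use a standard argument; compare [Ra]. Let $s=\operatorname{id}_\Lambda\Lambda<\infty$ and $T=\operatorname{Ext}^s_\Lambda(-,\Lambda)$. The functor $T$ turns injections into surjections.

By Nakayama's lemma, $T$ vanishes on finitely generated modules of positive depth. If $T(\Lambda/J)=0$, it also vanishes on modules of finite length. It then vanishes on every finitely generated module $N$, as one sees from the submodule $H^0_{\mathfrak m}(N)$. This contradicts the choice of $s$. Hence $T(N)\neq0$ whenever $N$ contains the unique simple module $\Lambda/J$.

If $\operatorname{depth}\Lambda=0$, then $T(\Lambda)\ne0$, so $s=0$. A Noetherian self-injective ring is Artinian, so $\dim Z=0$. If $\operatorname{depth}\Lambda=1$, choose a $\Lambda$-regular element $z\in\mathfrak m$. Then $T(\Lambda/z\Lambda)\ne0$, so $s\le1$. In both cases $\Lambda$ is CM and $s\le\dim Z$. As above, (E) holds and Proposition 3 gives (b).

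**Conditions (d) and (e).** Here $Z\subseteq\Lambda$ is MCM over $R$, and $K_Z=\operatorname{Hom}_R(Z,K)$ is a canonical module of $Z$. Put
$$M'=\operatorname{Hom}_R(M,K)=\operatorname{Hom}_Z(M,K_Z).$$
By duality $\operatorname{End}_R(M')=\Lambda^{\mathrm{op}}$, which has centre $Z$.

Suppose $M$ is stable. Then $M'$ is locally a nonzero direct sum of copies of $K_Z$. So $M'$ is stable if and only if $K_Z$ is projective, that is, if and only if $Z$ is Gorenstein. This proves (b)$\Leftrightarrow$(e).

Under (b), the modules $M$ and $M'$ are projective with the same local ranks over the semilocal ring $Z$, so they are isomorphic. Thus (b)$\Rightarrow$(d). Finally (d)$\Rightarrow$(e), because stability depends only on the isomorphism class of an $R$-module. ∎

## 3. The type inequality

In this section $Z$ is complete local and (E) holds. We prove Theorems B and D(3) together.

Since $M$ is faithful and MCM, its associated primes are exactly the minimal primes of $Z$, and these correspond to minimal primes of $S$. By Matlis duality, $(-)^\vee$ preserves lengths at these primes.

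**Lemma 4.** *The map*
$$\theta:M\otimes_ZM^\vee\to\omega_\Lambda,\qquad \theta(x\otimes f)(\lambda)=f(\lambda x),$$
*is a surjection of $\Lambda$-modules, where $\Lambda$ acts on the first factor. If $W$ is a quotient of $\omega_\Lambda$ and $t=\ell_\Lambda(W/JW)$, then there is a $\Lambda$-linear surjection $M^t\to W$.*

*Proof.* The action on $\omega_\Lambda$ is $(\mu w)(\lambda)=w(\lambda\mu)$, so $\theta$ is $\Lambda$-linear. By Lemma 1 the dual of (1) is exact. Hence the map
$$(M^\vee)^b\to\omega_\Lambda,\qquad (f_i)\mapsto\sum_i\theta(x_i\otimes f_i)$$
is onto, and so is $\theta$.

It follows that $W$ is the sum of the images of $\Lambda$-linear maps $M\to W$. Choose such maps one at a time, each strictly enlarging the sum of the images in $W/JW$. After at most $t$ steps this sum is $W/JW$. Nakayama's lemma finishes the proof. ∎

We also use the adjunction
$$\operatorname{Hom}_\Lambda(M,(e\Lambda)^\vee)\cong(e\Lambda\otimes_\Lambda M)^\vee=(eM)^\vee\tag{2}$$
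for an idempotent $e\in\Lambda$, and the formula
$$r(\operatorname{Mat}_n(Z))=n\,r(Z)\tag{3}$$
when $Z$ is CM. For (3), note that $\operatorname{Mat}_n(Z)$ has canonical module $\operatorname{Mat}_n(\omega_Z)$. Modulo the radical this has dimension $n^2r(Z)$ over the residue field, while the simple module has dimension $n$.

*Proof of Theorems B and D(3).*

(1) By Proposition 3, $\Lambda$ is Gorenstein if and only if $M$ is free and $Z$ is Gorenstein. If $M\cong Z^n$, then $Z$ is CM and $M^\vee\cong\omega_Z^n$. So these conditions are also equivalent to $M$ being stable and self-dual.

Put $r=r(\Lambda)$. Lemma 4 gives a surjection $\pi:M^r\to\omega_\Lambda$. Localizing at a minimal prime and comparing lengths gives the inequality.

Suppose equality holds at all minimal primes. Then $\ker\pi$ vanishes at every associated prime of $M$, so $\pi$ is an isomorphism. By (2) with $e=1$,
$$M^\vee\cong\operatorname{Hom}_\Lambda(M,\omega_\Lambda)\cong\operatorname{End}_\Lambda(M)^r=Z^r.$$
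Thus $Z$ is CM, $M\cong\omega_Z^r$, and $\Lambda\cong\operatorname{Mat}_r(Z)$. Now (3) reads $r=r\cdot r(Z)$. Hence $Z$ is Gorenstein and $M$ is free.

Conversely, if $M\cong Z^n$ with $Z$ Gorenstein, then $r=n$ by (3), and equality holds.

If $M$ has rank $n$, then $\ell(\Lambda_{\mathfrak p})=n\,\ell(M_{\mathfrak p})$. This gives the last assertion.

(2) Let $e_j\in\Lambda$ be the projection onto $M_j$. Put
$$n=\operatorname{rank}M,\quad n_j=\operatorname{rank}M_j,\quad W_j=(e_j\Lambda)^\vee,\quad t_j=\ell_\Lambda(W_j/JW_j).$$
Then $\omega_\Lambda=\bigoplus W_j$ and $r(\Lambda)=\sum t_j$. The right module $e_j\Lambda=\operatorname{Hom}_Z(M,M_j)$ is indecomposable and MCM of rank $nn_j$. By duality the same holds for the left module $W_j$.

Lemma 4 gives a surjection $M^{t_j}\to W_j$, so $t_j\ge n_j$. If $t_j=n_j$, this surjection is an isomorphism. Indecomposability then forces $t_j=1$ and $W_j\cong M$. By (2), $M_j^\vee\cong\operatorname{End}_\Lambda(M)=Z$, so $M_j\cong\omega_Z$.

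Thus $t_j\ge n_j+1$ whenever $M_j\not\cong\omega_Z$. Summing over $j$ proves the claim. ∎

The first corollary extends Marseglia's theorem to modules of any rank.

**Corollary 5.** *Suppose $Z$ is complete local, (E) holds, and $M$ is indecomposable and has a rank. If $r(\Lambda)\le2$, then $M\cong Z$ or $M\cong\omega_Z$.*

*Proof.* An indecomposable module of rank $n\ge2$ has $r(\Lambda)\ge n+1\geq3$. So $M$ has rank one. Then $\Lambda$ embeds in the total quotient ring of $Z$, and hence $\Lambda=Z$.

The vector space $W=\omega_Z/J\omega_Z$ has dimension at most two. By Lemma 4 it is spanned by the images of the maps $\bar f:M\to W$ induced by $f\in M^\vee=\operatorname{Hom}_Z(M,\omega_Z)$.

If some $\bar f$ is onto, then $f$ is onto, and it is an isomorphism by comparison of ranks. Otherwise there are $\bar f,\bar g$ whose images are distinct lines. A group is not a union of two proper subgroups, so some $x\in M$ lies in neither kernel. Evaluation at $x$ is then a surjection $M^\vee\to\omega_Z$, hence an isomorphism. Therefore $M\cong Z$. ∎

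**Corollary 6.** *A reduced one-dimensional complete local ring $R$ has finitely many isomorphism classes of indecomposable MCM modules if and only if the types of their endomorphism rings are bounded.*

*Proof.* Let $M$ be indecomposable and MCM. By Theorem B(1), its rank on every branch is at most $r(\operatorname{End}_RM)$. A bound on the types therefore bounds the multiplicities of the indecomposable MCM modules. For analytically unramified one-dimensional CM local rings, such a bound implies finite CM type [LW, Theorem 0.1]. The converse is clear. ∎

## 4. Proof of Theorem C

If $M$ is an indecomposable MCM $R$-module of rank $n$, then $Z$ is complete local and lies in the total quotient ring of $R$. So $M$ also has rank $n$ over $Z$. By Theorem B we have $t\ge n$. Equality forces $M\cong Z^n$, and hence $n=1$. This proves necessity.

For $n=1$ and any $t\geq1$, take
$$R=\mathbb C[[s^{t+1},s^{t+2}]],\qquad M=\mathbb C+s^{t+1}\mathbb C[[s]].$$
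Then $\operatorname{End}_R(M)$ is the ring $M$, which has type $t$.

### 4.1. The pairs $2\le n<t$

**Construction.** Let $G\subset\mathbb C^\times$ be the group of $t$-th roots of unity. For each $n$-element subset $A\subset G$ and each $1\le j\le t$, choose $c_{A,j}\in\mathbb C^\times$ so that the numbers $c_{A,j}^t$ are pairwise distinct. Put
$$D=\bigcup_{A,j}c_{A,j}A .$$
Then $D\cap c_{A,j}G=c_{A,j}A$, and $D$ has the following two properties.

* **(P1)** For each $\zeta\in G$, at least $t$ elements $c\in D$ satisfy $\zeta c\in D$.
* **(P2)** For each $\zeta\in G\setminus\{1\}$, at least $t$ elements $c\in D$ satisfy $\zeta c\notin D$.

For (P1), take the elements $c_{A,j}$ for a set $A$ containing $1$ and $\zeta$. Such a set exists because $n\ge2$. For (P2), take a set $A$ containing $1$ but not $\zeta$, which exists because $n<t$.

Give $F=\mathbb C[u,y]$ the standard grading. Let $x=u^t$ and $P=\mathbb C[x,y]$. Then $F$ is free over $P$ with basis $1,u,\dots,u^{t-1}$. Define
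$$g=\prod_{c\in D}(u-cy),\qquad f=\prod_{A,j}(x-c_{A,j}^ty^t),\qquad B=F/gF.$$
As $g$ divides $f$ in $F$, the ring $B$ is a finite graded module over $P/fP$. Our example is the completion
$$R=\mathbb C[[x,y]]/(f),\qquad M=\mathbb C[[u,y]]/(g).$$

The ring $R$ is reduced. The module $M$ is MCM because $y$ is regular on it. Its rank on the branch $x=c_{A,j}^ty^t$ is $|D\cap c_{A,j}G|=n$. Moreover $M$ is a Gorenstein local ring that is finite over $R$, so
$$M^\vee=\operatorname{Hom}_R(M,R)\cong M.$$

**Step 1: $M$ is indecomposable.** Consider the graded ring $E=\operatorname{End}_P(B)$. We claim that $E_\delta=0$ for $\delta<0$ and that $E_0=\mathbb C$.

Let $\varphi\in E_\delta$ with $\delta\le0$. Lift it to a $P$-linear map $\Phi:F\to F$ of degree $\delta$. Then $\Phi(gF)\subseteq gF$. For $\zeta\in G$ put
$$a_\zeta=\frac1t\sum_{i=0}^{t-1}\zeta^{-i}u^{-i}\Phi(u^i)\in F[u^{-1}].$$
Then
$$\Phi(h)=\sum_{\zeta\in G}a_\zeta\,h(\zeta u,y)\qquad\text{for all }h\in F,\tag{4}$$
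because both sides are $P$-linear and agree on $1,u,\dots,u^{t-1}$. Each $u^{t-1}a_\zeta$ is a form in $F$ of degree $t-1+\delta<t$.

Fix $\eta\in G\setminus\{1\}$ and $c\in D$ with $\eta c\notin D$. Put
$$h=g\prod_{\zeta\ne\eta}(u-\zeta cy).$$
Since $h\in gF$, the polynomial $\Phi(h)$ vanishes at $(c,1)$. Also, $h(\zeta c,1)$ is nonzero exactly when $\zeta=\eta$. So (4) gives $a_\eta(c,1)=0$. By (P2) this holds for at least $t$ values of $c$, and hence $a_\eta=0$.

Therefore $\Phi$ is multiplication by $a_1=\Phi(1)\in F_\delta$. This proves the claim.

It follows that $\Lambda=\prod_{i\ge0}E_i$ is local, with $J=\prod_{i>0}E_i$ and $\Lambda/J=\mathbb C$. In particular $M$ is indecomposable. Since $J$ raises degrees and contains the multiplications by $u$ and $y$,
$$JM=(u,y)M.\tag{5}$$

**Step 2: $\Lambda$ has type $t$.** Consider the graded ring
$$T=B\otimes_PB=\mathbb C[u,v,y]/\big(g(u,y),\,g(v,y),\,u^t-v^t\big),$$
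whose completion is $\widehat T=M\otimes_RM$. Let $N\subseteq T$ consist of the elements killed by a power of $y$. It is graded and of finite length, and it is also the $R$-torsion submodule of $\widehat T$.

We claim that $N$ is zero in degrees less than $t$. Let $h(u,v,y)$ be a form of degree less than $t$ whose class lies in $N$. Whenever $\zeta\in G$ and $c,\zeta c\in D$, evaluation at $(c,\zeta c,1)$ is well defined on $T$ and kills $N$. By (P1), the polynomial $h(u,\zeta u,1)$ has at least $t$ roots, so it is zero. Thus $v-\zeta u$ divides $h$ for all $t$ elements $\zeta\in G$. Hence $h=0$, as claimed.

Let $\Lambda$ act on the first factor of $\widehat T$. By (5), and since $\deg g\ge t$,
$$\widehat T/J\widehat T=T/(u,y)T=\mathbb C[v]/(v^t).$$
This quotient is concentrated in degrees less than $t$. So the claim gives $N\subseteq J\widehat T$.

Lemma 4 and $M^\vee\cong M$ give a $\Lambda$-linear surjection $\widehat T\to\omega_\Lambda$. Both modules have rank $n^2$ over $R$, so the kernel lies in $N$. Therefore
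$$\omega_\Lambda/J\omega_\Lambda\cong\widehat T/J\widehat T\cong\mathbb C^t,$$
and $r(\Lambda)=t$.

### 4.2. Extremal modules on every plane branch

Let $R$ be an irreducible complex plane curve singularity of multiplicity $n+1\ge3$, with maximal ideal $\mathfrak m=(x,y)$ and normalization $V$. Then $\dim_{\mathbb C}V/\mathfrak mV=n+1$. Take a minimal free cover
$$0\to M\to R^{n+1}\to V\to0.$$
The module $M$ has rank $n$. It is indecomposable by Herzog's lemma: over a complete Gorenstein local ring, the first syzygy of a nonfree indecomposable MCM module is indecomposable [Y, Lemma 8.17].

We have $M/\mathfrak mM\cong\operatorname{Tor}_1^R(V,\mathbb C)$. Computing Tor from a resolution of $\mathbb C$ shows that, as a $V$-module, it is a quotient of
$$\ker\big((x,y):V^2\to V\big)\cong V.$$
So it is cyclic over $V$. Multiplication by any $v\in V$ lifts to $R^{n+1}$ and restricts to an endomorphism of $M$, which induces the action of $v$ on Tor. By Nakayama's lemma, $M$ is therefore cyclic over $\Lambda$.

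Since $\operatorname{Ext}^1_R(V,R)=0$, the module $M^\vee$ is a quotient of $R^{n+1}$. By Lemma 4, $\omega_\Lambda$ is generated by $n+1$ elements over the local ring $\Lambda$. So $r(\Lambda)\le n+1$, and Theorem B gives equality. This completes the proof of Theorem C. ∎

## 5. Proof of Theorem D

Let $Z$ be complete local of dimension $d$. If $\Lambda$ is CM, then it is faithful over $Z$ and MCM over $S$. Each prime of $Z$ then has the same height as its preimage in $S$. The next lemma is standard; compare [GN] and [IW].

**Lemma 7.** *Suppose $\Lambda$ is CM. Then $\Lambda$ is Gorenstein if and only if $\operatorname{add}\Lambda=\operatorname{add}\omega_\Lambda$ as classes of $\Lambda$-modules, if and only if $\omega_\Lambda$ is projective.*

*Proof.* By duality, $\Lambda$ and $\omega_\Lambda$ have isomorphic endomorphism rings. So they have the same number of nonisomorphic indecomposable summands. By Krull–Schmidt, either inclusion between $\operatorname{add}\Lambda$ and $\operatorname{add}\omega_\Lambda$ is an equality.

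Suppose $\Lambda$ is Gorenstein. Dualize an exact sequence of right modules $0\to L\to\Lambda^b\to\omega_\Lambda\to0$. The resulting sequence $0\to\Lambda\to\omega_\Lambda^b\to L^\vee\to0$ splits by Lemma 2. Hence $\Lambda\in\operatorname{add}\omega_\Lambda$.

For the converse, note that $\operatorname{Ext}^i_S(\Lambda,S)=0$ for $i>0$. So $\operatorname{Hom}_S(\Lambda,-)$ takes an injective resolution of $S$ to one of $\omega_\Lambda$, and $\operatorname{id}_\Lambda\omega_\Lambda\le d$. The same argument applies at every prime. Thus $\Lambda\in\operatorname{add}\omega_\Lambda$ implies that $\Lambda$ is Gorenstein. ∎

*Proof of Theorem D.* Part (3) was proved in Section 3.

(2) One direction is Proposition 3. Conversely, suppose $M$ is MCM, free and self-dual. Then $Z$ is CM and $\omega_Z$ is free. So $Z$ and $\Lambda$ are Gorenstein, and the Ext groups vanish.

(1) If $\Lambda$ is Gorenstein, then (i) holds by definition, and (ii) follows from Theorem A applied to $M_{\mathfrak p}$. So we assume (i) and (ii), and show that $\Lambda$ is Gorenstein if and only if (iii) holds.

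Say that a finitely generated $Z$-module $Y$ satisfies $(S_2)$ if $\operatorname{depth}Y_{\mathfrak p}\ge\min(2,\operatorname{ht}\mathfrak p)$ for all $\mathfrak p$. By the depth lemma, kernels of maps between $(S_2)$ modules satisfy $(S_2)$. Hence the following modules satisfy $(S_2)$:

* $\Lambda$, by (i);
* $Z$, which is the kernel of the map $\Lambda\to\Lambda^a$ given by commutators with $a$ generators of $\Lambda$;
* $M^\vee$, which is the kernel of a map of free $S$-modules;
* $\operatorname{Hom}_Z(X,Y)$ and $\operatorname{Hom}_\Lambda(X,Y)$, for finitely generated modules $X,Y$ over the respective ring with $Y$ satisfying $(S_2)$.

Suppose a map is bijective at all primes of height at most one, and let $N$ be its kernel or cokernel. Then $\operatorname{Hom}_Z(N,Y)=\operatorname{Ext}^1_Z(N,Y)=0$ for every $(S_2)$ module $Y$. So the map induces an isomorphism on $\operatorname{Hom}_Z(-,Y)$. In particular, it is an isomorphism if its source and target satisfy $(S_2)$. In the same way, any map that is bijective in height at most one induces an isomorphism on $(-)^\vee$.

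Since $M^*$ is a right $\Lambda$-module, $H=\operatorname{Hom}_Z(M^*,-)$ is a functor to left $\Lambda$-modules. By (ii), it is a Morita equivalence at every prime of height at most one. The previous paragraph then shows that
$$\operatorname{Hom}_Z(Y,Y')\to\operatorname{Hom}_\Lambda(HY,HY')$$
is bijective for $(S_2)$ modules $Y,Y'$. That is, $H$ is fully faithful on $(S_2)$ modules.

By (ii), the natural maps $\Lambda\to H(M^*)$ and $M\otimes_ZM^*\to\Lambda$ are also bijective in height at most one. This gives isomorphisms of $\Lambda$-modules
$$\Lambda\cong H(M^*),\qquad \omega_\Lambda\cong(M\otimes_ZM^*)^\vee\cong H(M^\vee).$$
By full faithfulness, $\operatorname{add}\Lambda=\operatorname{add}\omega_\Lambda$ if and only if $\operatorname{add}M^*=\operatorname{add}M^\vee$. Lemma 7 completes the proof. ∎

**Remark.** Over $R=\mathbb C[[a,b,c]]/(ab-c^2)$, the ideal $I=(a,c)$ is MCM and $I:I=R$ is Gorenstein, but $I$ is not stable. So the height bound in Theorem D(1)(ii) cannot be raised, and the Ext condition in Theorem D(2) cannot be dropped.
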